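\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\fA}{{\mathfrak{A}}}
\newcommand{\fS}{{\mathfrak{S}}}
\newcommand{\bC}{{\mathbf{C}}}
\newcommand{\bG}{{\mathbf{G}}}
\newcommand{\bH}{{\mathbf{H}}}
\newcommand{\bK}{{\mathbf{K}}}
\newcommand{\bL}{{\mathbf{L}}}
\newcommand{\bM}{{\mathbf{M}}}
\newcommand{\bS}{{\mathbf{S}}}
\newcommand{\bT}{{\mathbf{T}}}
\newcommand{\bU}{{\mathbf{U}}}
\newcommand{\bY}{{\mathbf{Y}}}
\newcommand{\cE}{{\mathcal{E}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\ad}{{\operatorname{ad}}}
\newcommand{\Br}{{\operatorname{Br}}}
\newcommand{\diag}{{\operatorname{diag}}}
\newcommand{\Irr}{{\operatorname{Irr}}}
\newcommand{\SL}{{\operatorname{SL}}}
\newcommand{\SU}{{\operatorname{SU}}}
\newcommand{\RLG}{{R_\bL^\bG}}
\newcommand{\RMG}{{R_\bM^\bG}}
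\newcommand{\tw}[1]{{}^#1\!}
\let\la=\lambda
\let\vhi=\varphi

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Main Theorem}

\begin{document}

\title[Height zero in quasi-simple groups]
{A short proof of Brauer's height zero\\ conjecture for quasi-simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a shorter proof of the theorem of Kessar and Malle that a block of a
finite quasi-simple group has abelian defect groups if all of its characters
have height zero. The argument rests on the behaviour of heights under Lusztig
induction. It needs no classification of non-unipotent blocks and no Morita
equivalences.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to simplify the proof of the following theorem of
Kessar and Malle \cite{KM17}, the quasi-simple case of Brauer's height zero
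conjecture:

\begin{thmA}
 For every prime $\ell$ and every $\ell$-block $B$ of a finite quasi-simple
 group, the characters in $\Irr(B)$ all have height zero precisely when the
 defect groups of $B$ are abelian.
\end{thmA}

That abelian defect groups force height zero is the earlier theorem
\cite[Thm.~1.1]{KM13}, which is quoted here just as it is in \cite{KM17}. Our
subject is the converse, and its proof below does not use that theorem.
The converse is an input to the solution of the conjecture for all finite
groups \cite{NS14,Ru25,MNST}, and we know of no proof of it other than the
original one.

For groups of Lie type, that proof uses the Bonnaf\'e--Rouquier equivalences
\cite{BR}, the comparison of defect groups and the tables of quasi-isolated
blocks in \cite{KM13}, and Enguehard's Jordan decomposition of blocks
\cite{En08}. It quotes separate solutions for type $A$ \cite{BE}, for $G_2$
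and for $\tw3D_4$, and then goes through the Levi subgroups of the exceptional
groups. We dispense with all of this. The main tool is Lemma~\ref{lem:ind}: if
$\pm\RLG(\psi)$ is irreducible of height zero, then $\psi$ has height zero and
the two blocks have conjugate defect groups. The lemma also applies in Lusztig
series that are not $\ell'$-series, and this lets us treat isolated blocks
without determining them. Outside a short list of cases, such a block either
has its defect group inside a torus, or it contains a character
$\pm\RLG(\psi)$ with $\psi$ induced from a normal subgroup of index~$\ell$.

We retain from \cite{KM17} the use of relative Weyl groups for unipotent
blocks, the use of diagonal automorphisms for four special families, and the
strategy in defining characteristic. The inspection of character tables for
sporadic groups and exceptional covers is also unchanged. Other sources are
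indicated where they are used. Groups of Lie type occupy
Section~\ref{sec:Lie}, and the Main Theorem is deduced in
Section~\ref{sec:main}.

\section{Heights in groups of Lie type}   \label{sec:Lie}

Let $\nu$ be the $\ell$-adic valuation and $\cO$ a sufficiently large finite
extension of $\ZZ_\ell$. For an irreducible character $\chi$ in a block $B$ of
a finite group $G$ we write $d(\chi)=\nu|G|-\nu\chi(1)$ for its defect, $d(B)$
for the defect of $B$, and $h(\chi)=d(B)-d(\chi)$ for its height. The letter
$D$ always denotes a defect group of $B$.

Given a central $\ell$-subgroup $Z$ of $G$, we call $B$ \emph{flat modulo $Z$}
if all of its characters that are trivial on $Z$ have height zero. These
characters form a block of $G/Z$ with defect group $D/Z$, in which they have
the same heights as in $B$.

Let $\bG$ be a connected reductive group in characteristic $p$ with a
Steinberg map $F$, and let $\bG^*$ be dual to $\bG$. The set $\Irr(\bG^F)$ is
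partitioned into rational series $\cE(\bG^F,x)$, with $x\in\bG^{*F}$
semisimple. All members of $\cE(\bG^F,x)$ lie over the same character of
$Z(\bG)^F$, the image of $x$ under a homomorphism
$\bG^{*F}\to\Irr(Z(\bG)^F)$. Each $z\in Z(\bG^*)^F$ defines a linear character
$\hat z$ of $\bG^F$, and $z\mapsto\hat z$ restricts to an isomorphism from
$Z^\circ(\bG^*)^F$ to $\Irr(\bG^F/[\bG,\bG]^F)$. General references are
\cite{CE04,GM}, and \cite{Na98} for block theory.

\subsection{The defining characteristic}

\begin{prop}   \label{prop:def}
 Let $\bG$ be simple and simply connected, with $\bG^F$ quasi-simple. Every
 $p$-block of $\bG^F$ with non-abelian defect groups has a character of
 positive height.
\end{prop}

\begin{proof}
By \cite{Hum} the block has maximal defect and consists of all characters
other than the Steinberg character that lie over some
$\omega\in\Irr(Z(\bG)^F)$. In particular $\bG$ has rank at least~$2$. If
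$\omega=1$, the lists in \cite[13.8, 13.9]{Ca} provide a unipotent character
in the block of degree divisible by $p$.

If $\omega\ne1$, then $F$ is a Frobenius map. Let $\bL$ be the $F$-stable Levi
subgroup with roots $\pm\alpha$, where $\alpha$ is the highest root. Some root
$\beta$ has $\langle\beta,\alpha^\vee\rangle=1$, so $[\bL,\bL]\cap Z(\bG)=1$.
Hence $\omega$ extends to a linear character $\hat s$ of $\bL^F$, with
$s\in Z(\bL^*)^F$. As $C_{\bG^*}^\circ(s)\ge\bL^*$ is not a torus, the members
of $\cE(\bG^F,s)$ that correspond to its Steinberg character under Jordan
decomposition \cite{Lu88} have degree divisible by $p$. They lie over $\omega$.
\end{proof}

\subsection{Lusztig induction and heights}
In the remainder of this section $\ell\ne p$, and $F$ is the Frobenius map of
an $\FF_q$-structure. Let $e$ be the order of $q$ modulo $\ell$, or modulo~$4$
if $\ell=2$.

For an $F$-stable maximal torus $\bT$ of $\bG^*$ and $x\in\bT^F$, let
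$R^\bG(\bT,x)$ be the associated Deligne--Lusztig character of $\bG^F$. Thus
$\hat zR^\bG(\bT,x)=R^\bG(\bT,xz)$ for $z\in Z(\bG^*)^F$. We say that $\bT$
\emph{supports} $\chi\in\cE(\bG^F,x)$ if $x\in\bT$ and
$\langle\chi,R^\bG(\bT,x)\rangle\ne0$. We use the following standard facts.

\begin{enumerate}[\rm(F1)]
 \item For each block $B$ there is a semisimple $\ell'$-element
  $s\in\bG^{*F}$, its \emph{label}, such that $B$ meets $\cE(\bG^F,s)$ and lies
  in the union of the $\cE(\bG^F,st)$, with $t$ an $\ell$-element of
  $C_{\bG^*}(s)^F$ (Brou\'e--Michel and Hiss, see \cite[Thm.~9.12]{CE04}).
 \item For an $F$-stable Levi subgroup $\bL$ we have
  $\RLG(\psi)(1)=\pm|\bG^F:\bL^F|_{p'}\psi(1)$. If $C_{\bG^*}(x)\le\bL^*$, then
  $\pm\RLG$ is a bijection $\cE(\bL^F,x)\to\cE(\bG^F,x)$. It preserves defects
  and the underlying character of $Z(\bG)^F$.
 \item If $\bC=C_{\bG^*}(x)$ is connected, there is a defect preserving
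  bijection $\chi\mapsto\rho$ from $\cE(\bG^F,x)$ to $\cE(\bC^F,1)$ with
  $\langle\chi,R^\bG(\bT,x)\rangle=\pm\langle\rho,R_\bT^\bC(1)\rangle$, the
  sign being independent of $\chi$ and $\bT$ \cite{Lu88}. If all simple factors
  of $\bC$ are classical, these multiplicities determine $\rho$
  (\cite[Prop.~6.3]{DM90}, \cite[Thm.~4.4.23]{GM}).
\end{enumerate}

Part~(a) of the first lemma combines Brauer's argument for induced characters
with an integrality property due to Brou\'e \cite{Br90}. When $\bL^*$ contains
the centraliser of the label of $B$, part~(b) is covered by the work of
Bonnaf\'e, Dat and Rouquier \cite{BDR}, where the same vertices appear.
We need it without that assumption.

\begin{lem}   \label{lem:ind}
 Let $\bL$ be an $F$-stable Levi subgroup of $\bG$, let $c$ be a block of
 $\bL^F$ with defect group $D_c$, and let $\psi\in\Irr(c)$. Suppose that
 $\chi=\pm\RLG(\psi)$ is irreducible and lies in $B$.
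 \begin{enumerate}[\rm(a)]
  \item For every $\psi'\in\Irr(c)$, some constituent of $\RLG(\psi')$ lies in
   $B$ and has defect at least $d(\psi')$.
  \item If $h(\chi)=0$, then $h(\psi)=0$ and $D$ is conjugate in $\bG$ to $D_c$.
 \end{enumerate}
\end{lem}

\begin{proof}
Put $G=\bG^F$ and $L=\bL^F$. The map $\RLG$ is defined by the cohomology of
$Y=\{y\in\bG\mid y^{-1}F(y)\in\bU\}$, where $\bU$ is the unipotent radical of
a parabolic subgroup with Levi complement $\bL$. The stabiliser of $y\in Y$ in
$G\times L$ consists of pairs of the form $(yly^{-1},l)$. By Rickard's theorem
\cite[\S\S3, 4]{Ri}, $H_c^*(Y,\cO)$ is the cohomology of a bounded complex
whose terms $M^i$ are direct summands of finite sums of permutation modules on
the cosets of such stabilisers. In particular each $M^i$ is projective over
$\cO G$ and over $\cO L$.

(a) Let $\mu$ be the character of $\sum_i(-1)^iM^i$. A pair $(g,l)$ acts on
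$M^i$ as an endomorphism of a free module over a Sylow $\ell$-subgroup of
$C_G(g)$, so $\mu(g,l)\in|C_G(g)|\cO$. Let $b=\sum b_gg$ be the block
idempotent of $B$. It follows that
$$z=\frac1{|G|}\sum_{l\in L}\sum_{g\in G}b_g\,\mu(g,l)\,l$$
lies in $Z(\cO L)$. Since
$\RLG(\psi')(g)=|L|^{-1}\sum_l\mu(g,l)\psi'(l)$, the part of $\RLG(\psi')$
in $B$ has degree
$$\RLG(\psi')(b)=|G:L|\,\psi'(1)\,\omega_{\psi'}(z),$$
where $\omega_{\psi'}$ is the central character. Taking $\psi'=\psi$ and using
(F2), we see that $\omega_\psi(z)$ is a unit. Then $\omega_{\psi'}(z)$ is a unit
for all $\psi'\in\Irr(c)$. So the displayed degree has valuation
$\nu|G|-d(\psi')$, which gives~(a).

(b) By~(a) we have $d(\chi)=d(\psi)\le d(c)\le d(B)$, so equality holds
throughout. Let $X$ be a lattice affording $\psi$. It is projective relative
to $D_c$. Hence $M^i\otimes_{\cO L}X$ is a summand of a sum of lattices induced
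from subgroups $yRy^{-1}\le G$, with $R\le D_c$ and $y\in Y$. Now $\chi$ is the
alternating sum of the characters of the $bM^i\otimes_{\cO L}X$, so one of
these has an indecomposable summand of rank not divisible by $\ell|G:D|_\ell$.
By Green's theorem this summand has vertex $D$. So a $\bG$-conjugate of $D$
lies in $D_c$, and the two groups have the same order.
\end{proof}

Part~(a) of the next lemma is Hiss's argument for (F1). Part~(b) adapts
Cabanes's method of descending through centralisers (see \cite[\S2]{KM13}).

\begin{lem}   \label{lem:tori}
 Let $B$ have label $s$, and let $\bT$ support
 $\chi\in\Irr(B)\cap\cE(\bG^F,s)$.
 \begin{enumerate}[\rm(a)]
  \item $B$ meets $\cE(\bG^F,st)$ for every $\ell$-element $t\in\bT^F$.
  \item If $h(\chi)=0$ and $d(\chi)\le\nu|\bT^F|$, then $D$ is abelian.
 \end{enumerate}
\end{lem}

\begin{proof}
(a) Let $\chi^0$ agree with $\chi$ on $\ell$-regular elements and vanish
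elsewhere. It is a linear combination of characters in $B$. Truncation to
$\ell$-regular elements commutes with Lusztig induction, so
$$\langle\chi^0,R^\bG(\bT,st)\rangle
  =\frac1{|\bT^F_\ell|}\sum_{t'\in\bT^F_\ell}\langle\chi,R^\bG(\bT,st')\rangle
  =\frac{\langle\chi,R^\bG(\bT,s)\rangle}{|\bT^F_\ell|}\ne0.$$

(b) Let $\bS\le\bG$ be dual to $\bT$ and put $Q=\bS^F_\ell$. As $|D|\le|Q|$,
it suffices to show that $Q$ is conjugate to a subgroup of $D$, that is, that
the block idempotent $b$ has $\Br_Q(b)\ne0$. We prove this by induction on
$\dim\bG$, for any block containing a character $\chi$ in an $\ell'$-series
with ${}^*\!R_\bS^\bG(\chi)\ne0$.

The claim is clear if $Q\le Z(\bG)$. Otherwise choose $u\in Q\setminus Z(\bG)$
and put $\bH=C_\bG^\circ(u)$. Define a class function $f$ on $\bH^F$ by
$f(v)=\chi(uv)$ for $\ell$-regular $v$, and $f(v)=0$ otherwise. The character
formula shows that ${}^*\!R_\bS^\bH(f)$ vanishes on $\ell$-singular elements,
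and that for $\ell$-regular $v\in\bS^F$
$${}^*\!R_\bS^\bH(f)(v)={}^*\!R_\bS^\bG(\chi)(uv)={}^*\!R_\bS^\bG(\chi)(v).$$
The last equality holds because all constituents of ${}^*\!R_\bS^\bG(\chi)$ have
$\ell'$-order. Hence $f$ has a constituent $\chi'$ in common with some
$R_\bS^\bH(\theta)$, where $\theta$ has $\ell'$-order. Let $b'$ be the block
idempotent of $\chi'$. By induction $\Br_Q(b')\ne0$.

As $C_\bG(u)/\bH$ is an $\ell$-group, the central idempotent
$\Br_{\langle u\rangle}(b)$ is supported on $\bH^F$. By Brauer's second main
theorem the reduction of $b'$ is one of its summands. So
$\Br_Q(b)\Br_Q(b')=\Br_Q(b')\ne0$.
\end{proof}

Two observations from Clifford theory let us move between a group and its
derived subgroup. If $[\bG,\bG]$ is simply connected, then $N=[\bG,\bG]^F$ is a
direct product of groups $N_i$, each the group of fixed points of a simple,
simply connected group under a Frobenius map. We call the $N_i$ the
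\emph{components} of $\bG^F$. The quotient $\bG^F/NZ(\bG)^F$ embeds in the
product of their groups of outer diagonal automorphisms, and these have orders
$|Z(N_i)|$.

\begin{lem}   \label{lem:derived}
 Let $N=[\bG,\bG]^F$ and let $B$ be a block of $\bG^F$.
 \begin{enumerate}[\rm(a)]
  \item If $\chi\in\Irr(B)$ lies over $\vhi\in\Irr(N)$, then
   $h(\chi)=h(\vhi)+\nu(\chi(1)/\vhi(1))$.
  \item $D\cap N$ is a defect group of a block covered by $B$. If
   $\bG^F/NZ(\bG)^F$ is an $\ell'$-group, then $D=(D\cap N)Z(\bG)^F_\ell$.
 \end{enumerate}
\end{lem}

\begin{proof}
Part~(b) follows from \cite[Thm.~9.26]{Na98} and $Z(\bG)^F_\ell\le D$. For~(a)
it then suffices to show that $DN$ has $\ell'$-index in $\bG^F$. If not, some
$\hat z$ of order $\ell$ is trivial on $DN$. Characters in $B$ vanish on
elements whose $\ell$-part is not conjugate into $D$, so they are all fixed
under multiplication by $\hat z$. But $\hat z$ maps $\cE(\bG^F,s)$ to the
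different series $\cE(\bG^F,sz)$, where $s$ is the label of $B$. This
contradicts (F1).
\end{proof}

\begin{lem}   \label{lem:embed}
 A simple, simply connected group $\bG$ is the derived subgroup of a connected
 reductive group $\hat\bG$, compatibly with $F$, such that:
 \begin{enumerate}[\rm(a)]
  \item semisimple $\ell'$-elements of $\hat\bG^*$ have connected centralisers;
  \item a block of $\hat\bG^F$ covering $B$ has defect group
   $D\times Z^\circ(\hat\bG)^F_\ell$, and it is flat modulo
   $Z\le Z(\bG)^F_\ell$ if $B$ is.
 \end{enumerate}
\end{lem}

\begin{proof}
Let $\bS$ be a copy of a maximally split maximal torus of $\bG$, and let
$\hat\bG$ be the central product of $\bG$ and $\bS$ over $Z(\bG)_{\ell'}$. Then
$Z(\hat\bG)/Z^\circ(\hat\bG)$ is an $\ell$-group, which gives~(a). The normal
subgroup $\bG^F\times\bS^F_\ell$ of $\hat\bG^F$ has $\ell'$-index, which
gives~(b).
\end{proof}

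\subsection{Unipotent blocks}
Let $(\bM,\la)$ be a unipotent $e$-cuspidal pair of $\bG$, with relative Weyl
group $W=N_{\bG^F}(\bM,\la)/\bM^F$. We quote two further facts.

\begin{enumerate}[\rm(F1)]
\setcounter{enumi}{3}
 \item The constituents $\rho_\phi$ of $\RMG(\la)$ are indexed by
  $\phi\in\Irr(W)$, and ${}^*\!\RMG(\rho_\phi)$ is a non-zero multiple of a sum
  of conjugates of $\la$. We have $\rho_\phi(1)=f_\phi(q)\RMG(\la)(1)$, where
  $f_\phi\in\QQ(X)$ has zeros and poles only at $0$ and at roots of unity, and
  takes the value $\pm\phi(1)/|W|$ at primitive $e$th roots of unity
  (\cite[Thm.~3.2, Prop.~3.15, Thm.~5.24]{BMM}, \cite[Thm.~4.2]{Ma07}).
 \item If $\bG$ is simple and simply connected, every unipotent block contains
  all the $\rho_\phi$ for some pair $(\bM,\la)$ of \emph{central defect},
  meaning that $d(\la)=\nu|Z(\bM)^F|$ (\cite{CE94}, \cite[Thm.~A]{En00}).
\end{enumerate}

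Let $\zeta\in\ZZ_\ell$ be the root of unity congruent to $q$ modulo $\ell$, or
modulo~$4$ if $\ell=2$. The cyclotomic polynomials satisfy
$\nu\Phi_d(q)=\nu\Phi_d(\zeta)$ for $d\ne e$, so (F4) gives
\begin{equation}   \label{eq:defect}
 d(\rho_\phi)=d(\la)+\nu|W|-\nu\phi(1).
\end{equation}

We call the block in (F5) \emph{small} if $|Z(\bG)^F|=\ell$ and we are in one
of the following four cases, which were singled out in \cite{KM17}:
$$\begin{array}{c|cccc}
 \ell& 2& 2& 3& 3\\ \hline
 \bG& A_1& E_7& A_2& E_6\\
 \bM& \text{torus}& E_6& \text{torus}& D_4
\end{array}$$

\begin{prop}   \label{prop:unip}
 Let $\bG$ be simple and simply connected, and let $B$ be a unipotent block
 whose unipotent characters have height zero. Then either $B$ is small, or $D$
 is abelian and $\ell\nmid|Z(\bG)^F|$.
\end{prop}

\begin{proof}
Choose $(\bM,\la)$ as in (F5). Central defect rules out some pairs. For
$\ell=2$, the unipotent characters of a group with only classical factors lie
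in its principal block \cite[Thm.~21.14]{CE04}. So in this case $\bM$ is a torus
or has an exceptional factor, where $\tw3D_4$ counts as exceptional. Moreover
$\bM$ is not of type $E_7$ if $\ell=2$, nor of type $E_6$ with
$|Z([\bM,\bM])^F|=3$ if $\ell=3$. Indeed, by the degrees in \cite[13.9]{Ca}
the $e$-cuspidal unipotent characters of $[\bM,\bM]^F$ then have defect $8$
and $5$ respectively.

Suppose that $\ell\nmid|W|$. By (F4), ${}^*\!\RMG(\rho_1)$ has non-zero degree,
so $\rho_1$ occurs in $R_\bS^\bG(1)$ for some maximal torus $\bS$ of $\bM$.
By~\eqref{eq:defect} we have $d(\rho_1)=\nu|Z(\bM)^F|\le\nu|\bS^F|$, and $D$ is
abelian by Lemma~\ref{lem:tori}(b). It remains to consider the centre. If
$\ell=2$, then the Weyl group $W$ is trivial, so $\bG=\bM$ is exceptional and
not of type $E_7$. If $\ell$ is odd and divides $|Z(\bG)^F|$, then either $\bG$
has type $A_{n-1}$ with $\ell\mid n$ and $W=\fS_n$, or $\bG$ has type $E_6$ and
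$W$ is of type $E_6$ or $A_2$. Both contradict $\ell\nmid|W|$.

Now suppose that $\ell$ divides $|W|$. By~\eqref{eq:defect} all $\phi(1)$ are
prime to $\ell$, so $W$ has a normal abelian Sylow $\ell$-subgroup by the
It\^o--Michler theorem. The groups $W$ are listed in \cite[\S3 and Table~1]{BMM}.
If $e>2$, then $\ell\ge5$, and those of order divisible by $\ell$ have a
quotient $\fS_n$ with $n\ge\ell$. (In exceptional types only $G_{31}$ occurs,
with $\ell=5$ and $n=6$.) So $e\le2$, and $W$ is an irreducible Weyl group. It
must have type $A_1$ with $\ell=2$, or type $A_2$ or $G_2$ with $\ell=3$.

By the first paragraph, the only such blocks that are not small are principal
blocks: those of $\SL_3(q)$ and $\SU_3(q)$ for $\ell=2$, and those of $G_2(q)$
and $\tw3D_4(q)$ for $\ell=3$. In these groups all other $e$-cuspidal pairs have
$\bM=\bG$, so by (F5) every unipotent character of positive defect lies in $B$.
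There is such a character of degree
$$q^2\pm q,\qquad \tfrac13q(q^2-1)^2,\qquad \tfrac12q^3\Phi_e(q)^2\Phi_{12}(q)$$
in types $A_2$, $G_2$, $\tw3D_4$ respectively. Its degree is divisible by
$\ell$, a contradiction.
\end{proof}

\subsection{Small blocks}
The four families can be handled by a single argument.

\begin{lem}   \label{lem:small}
 Let $B$ be small and flat modulo $Z$. Then $Z=Z(\bG)^F$ and $|D/Z|=\ell^2$.
 Moreover, some character in $B$ that is trivial on $Z$ is moved by the outer
 diagonal automorphisms.
\end{lem}

\begin{proof}
Here $W\cong\fS_\ell$ acts on the $\Phi_e$-torus $Z^\circ(\bM^*)$, of dimension
$\ell-1$, through its reflection representation. Put $V=Z^\circ(\bM^*)^F_\ell$.
Then $|V|=|\Phi_e(q)|_\ell^{\ell-1}\ge\ell^2$, and the subgroup $V_0$ fixed by
the elements of order $\ell$ in $W$ has order $\ell$. As $Z([\bM,\bM])$ is an
$\ell'$-group, $d(\la)=\nu|V|$. Unipotent characters are trivial on $Z$, so
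$d(B)=\nu|V|+1$ by~\eqref{eq:defect}.

Let $t\in V\setminus V_0$. Then $\bL^*=C_{\bG^*}^\circ(t)$ is either $\bM^*$ or,
for $\ell=3$, a self-normalising Levi subgroup of type $A_1$ or $D_5$. The
component group of $C_{\bG^*}(t)$ is an $\ell$-subgroup of
$N_{\bG^*}(\bL^*)/\bL^*$, so it is trivial because $t\notin V_0$. The relative
Weyl group of $(\bM,\la)$ in $\bL$ is an $\ell'$-group. So by (F2)
and~\eqref{eq:defect}, all constituents of
$$\RMG(\hat t\la)=\RLG\big(\hat t\,R_\bM^\bL(\la)\big)$$
have defect $\nu|V|$. This virtual character agrees with $\RMG(\la)$ on
$\ell$-regular elements, so it has a constituent $\chi_t$ in $B$, and
$h(\chi_t)=1$.

It follows that $Z\ne1$, so $Z=Z(\bG)^F$. It also follows that the kernel of
the homomorphism $V\to\Irr(Z)$, $t\mapsto\hat t|_Z$, lies in $V_0$. Hence
$|V|=\ell^2$ and $|D|=\ell^3$.

The same construction applies to the adjoint group $\bG_\ad^F$, which contains
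$\bG^F/Z$ with index $\ell$. It gives a character $\xi$ of defect~$2$ in the
unique block over $B$. A character $\vhi\in\Irr(B)$ below $\xi$ is trivial on
$Z$, so it has defect~$3$. As $|\bG^F|=|\bG_\ad^F|$, we get
$\xi(1)=\ell\vhi(1)$, and $\vhi$ is not invariant in $\bG_\ad^F$.
\end{proof}

\subsection{Isolated blocks}
A semisimple element $s\in\bG^*$ is \emph{isolated} if $C_{\bG^*}^\circ(s)$ lies
in no proper Levi subgroup. In the first case of the next proof, a non-abelian
defect group is detected by a single $\ell$-element, in the spirit of the
criterion for Sylow subgroups in \cite{NST}.

\begin{prop}   \label{prop:isol}
 Let $\bG$ be simple and simply connected, and let $B$ have an isolated label
 $s\ne1$. If $B$ is flat modulo $Z$, then $D$ is abelian and
 $\ell\nmid|Z(\bG)^F|$.
\end{prop}

\begin{proof}
Write $\bG_0$ for the given group, and replace $\bG$ by the group of
Lemma~\ref{lem:embed}. Then $\bC=C_{\bG^*}(s)$ is connected. Its Dynkin diagram
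arises from the extended diagram of $\bG^*$ by removing one node. The mark
$m>1$ of this node (its coefficient in the highest root) is the order of $s$
modulo the centre \cite{Bo05}. So $\ell\nmid m$, and $\bG$ is not of type $A$.
From the extended diagrams we find that one of the following holds.
\begin{enumerate}[\rm(A)]
 \item $\ell$ is odd and very good for $\bC$, and $F$ induces symmetries of
  $\ell'$-order on the diagrams of $\bC$ and $\bG$.
 \item Either $\ell=2$ and $\bC$ has type $A_2$, $2A_2$, $3A_2$, $A_2+A_5$,
  $A_2+E_6$, $2A_4$ or $A_8$; or $\ell=3$ and $\bC$ has type $A_1+A_5$,
  $A_1+E_7$, or $4A_1$ with $\bG_0^F=\tw3D_4(q)$.
\end{enumerate}
Here \emph{very good} means that $\ell$ is good and there is no factor $A_r$
with $\ell\mid r+1$. In that case the centraliser of an $\ell$-subgroup $V$ of
a torus is a Levi subgroup whose connected centre contains $V$ (see
\cite[\S13.2]{CE04}).

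Fix $\chi\in\Irr(B)\cap\cE(\bG^F,s)$, and let $\rho\in\cE(\bC^F,1)$ correspond
to it under (F3).

\smallskip
\emph{Case} (A). Here $\ell\nmid|Z(\bG_0)|$, so all characters in $B$ have
height zero. Since the regular character is uniform,
$$\frac{\rho(1)}{|\bC^F|_{p'}}
  =\sum_\bT\pm\frac{\langle\rho,R_\bT^\bC(1)\rangle}{|W_\bC(\bT)^F|\,|\bT^F|},$$
summed over the classes of $F$-stable maximal tori of $\bC$. As a rational
function of $q$, the left side has the form $q^a/(n\prod_d\Phi_d(q)^{a_d})$,
where only bad primes divide $n$. Comparing poles shows that each
$\Phi_d^{a_d}$ divides the order polynomial of some torus supporting $\chi$.
Now $\ell$ divides $\Phi_d(q)$ exactly when $d=e\ell^i$ for some $i\ge0$. If
$a_{e\ell^i}=0$ for all $i\ge1$, then $d(\chi)=a_e\,\nu\Phi_e(q)$, and $D$ is
abelian by Lemma~\ref{lem:tori}(b).

So assume that $\chi$ is supported by a torus $\bT$ whose order polynomial is
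divisible by $\Phi_{e\ell^i}$, with $i\ge1$. We construct a character of
positive height in $B$.

On any $F$-stable maximal torus $\bT'$ of $\bC$, the map $F$ is the $q$th power
map composed with an automorphism of finite order. Let $w_{\bT'}$ be the
$\ell$-part of this automorphism. It lies in $W_\bC(\bT')^F$, by (A) and the
choice of the central torus in Lemma~\ref{lem:embed}. It acts on
$\bT'^F_\ell$ as the $k$th power map, where $k\in1+\ell\ZZ_\ell$ is defined by
$kq=\zeta$. The point is that $k$ does not depend on $\bT'$.

Put $V=\bT^F_\ell$ and $\bM=C_\bC(V)$. As $V\le Z^\circ(\bM)$, the group
$(\bT/Z^\circ(\bM))^F$ has $\ell'$-order. So $Z^\circ(\bM)$ contains the Sylow
$\Phi_{e\ell^i}$-torus of $\bT$, on which $w_\bT$ acts non-trivially. Hence
$w_\bT$ is not represented in $\bM$, that is, it does not centralise $V$. We
can therefore choose $u\in V$ such that $t=u^{k-1}$ has order $\ell$. Put
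$$\bC_1=C_\bC(u),\qquad \bK=C_\bC(t),\qquad \bL^*=C_{\bG^*}(Z^\circ(\bK)).$$
Then $C_{\bG^*}(su)=\bC_1\le\bK\le\bL^*$ and $t\in Z^\circ(\bL^*)$. By
Lemma~\ref{lem:tori}(a) and (F2), $B$ contains $\pm\RLG(\psi)$ for some
$\psi\in\cE(\bL^F,su)$.

All simple factors of $\bC_1$ are classical. This is clear unless $\bC$ has
type $A_2+E_6$ or $A_1+E_7$. In those cases $\ell\ge5$, so $w_\bT$ lies in the
Weyl group of the exceptional factor. It normalises $\bC_1$ and acts
non-trivially on $Z^\circ(\bC_1)$. This torus therefore meets that factor in
dimension at least $\ell-1\ge4$, leaving semisimple rank at most~$3$.

For every $F$-stable maximal torus $\bT'$ of $\bC_1$, the element $w_{\bT'}$
sends $su$ to $sut$ and fixes $t$. It is thus represented in
$\bK^F\le\bL^{*F}$, and
$$\hat t\,R^\bL(\bT',su)=R^\bL(\bT',sut)=R^\bL(\bT',su).$$
By (F3) this forces $\hat t\psi=\psi$. So $\psi$ is induced from the kernel of
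$\hat t$, and $h(\psi)>0$ by Lemma~\ref{lem:derived}(a). This contradicts
Lemma~\ref{lem:ind}(b).

\smallskip
\emph{Case} (B). We move to a series whose centraliser is a Levi subgroup. Let
$\bY$ be the product of an $F$-orbit of factors of $\bC$ of type $A_r$, with $r$
even if $\ell=2$ and $r=1$ if $\ell=3$. We take elements of $\bY^F$ from its
simply connected cover, whose fixed point group is $\SL_{r+1}(q')$ or
$\SU_{r+1}(q')$ for a power $q'$ of $q$. Let $t=\diag(1,-1,\ldots,-1)$ if
$\ell=2$, and let $t$ have order~$3$ if $\ell=3$.

Every unipotent character of $\bY^F$ is supported by the diagonal torus, of
order $(q'-1)^r$ or $(q'+1)^r$ respectively. For $r=1$ it is supported by both
classes of tori. So some torus containing $t$ supports $\chi$, and $B$ meets
$\cE(\bG^F,st)$ by Lemma~\ref{lem:tori}(a).

As $\ell$ is very good for $\bY$, the group $\bL^*=C_{\bG^*}(st)$ is connected.
Its diagram arises from that of $\bC$ by removing an end node from each factor
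of $\bY$, and up to conjugacy we may choose either end. In every case in (B)
one of the two ends has mark prime to $m$. So the roots of $\bL^*$ span a
direct summand of the root lattice, and $\bL^*$ is a Levi subgroup of $\bG^*$.
Thus $B$ contains $\pm\RLG(\hat s\hat t\rho')$ for some unipotent character
$\rho'$ of $\bL^F$. Let $c$ be the block of $\hat s\hat t\rho'$. It also
contains $\hat s\rho'$.

If $r=2$ we take one more step. Now $\bL^*\cap\bY$ has factors of type $A_1$,
so $\hat s\rho'$ is supported by a torus that meets $\bY$ in a torus of order
$q'^2-1$. The latter contains a $2$-element $t'$ that is regular in $\bY$. By
Lemma~\ref{lem:tori}(a), $c$ meets $\cE(\bL^F,st')$. So $B$ meets
$\cE(\bG^F,st')$ by Lemma~\ref{lem:ind}(a). We replace $t$ by $t'$, and change
$\bL$, $\rho'$ and $c$ accordingly.

In all cases $\bL$ now has no factor $A_1$ or $E_7$ if $\ell=2$, and no factor
$A_2$ or $E_6$ if $\ell=3$. So no component of $\bL^F$ has a small block. Since
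$t$ is a product of unipotent elements of $\bG^{*F}$, the characters in
$\cE(\bG^F,st)$ are trivial on $Z$. For each unipotent $\rho''$ in the block
of $\rho'$, the irreducible character $\pm\RLG(\hat s\hat t\rho'')$ lies in $B$
by Lemma~\ref{lem:ind}(a). So $h(\rho'')=0$ by Lemma~\ref{lem:ind}(b).

The $\rho''$ restrict to the unipotent characters of a block of $[\bL,\bL]^F$
(see \cite[Prop.~17.1]{CE04}). By Lemma~\ref{lem:derived}(a),
Proposition~\ref{prop:unip} therefore applies to each component. It shows that
this block has abelian defect groups and that $\ell\nmid|Z([\bL,\bL])^F|$. So
$c$ has abelian defect groups by Lemma~\ref{lem:derived}(b), and $D$ is abelian
by Lemma~\ref{lem:ind}(b).

Finally, $\ell$ could divide $|Z(\bG_0)^F|$ only in type $E_7$ with $\ell=2$
or in type $E_6$ with $\ell=3$. There $[\bL,\bL]$ has type $A_5$ and contains
$Z(\bG_0)$, so this has just been excluded.
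\end{proof}

\subsection{Arbitrary blocks}

\begin{thm}   \label{thm:Lie}
 Let $\bG$ be simple and simply connected, with a Frobenius map $F$, and let
 $\ell\ne p$. If an $\ell$-block $B$ of $\bG^F$ is flat modulo $Z$, then $D/Z$
 is abelian.
\end{thm}

\begin{proof}
Replace $\bG$ by the group of Lemma~\ref{lem:embed}, so that the label $s$ of
$B$ has connected centraliser $\bC$. Then $\bL^*=C_{\bG^*}(Z^\circ(\bC))$
contains $\bC$, and $s$ is isolated in $\bL^*$. By (F1) and (F2), $B$ contains
$\pm\RLG(\psi)$ for some $\psi\in\cE(\bL^F,s)$, and this character is trivial
on $Z$. Let $c$ be the block of $\psi$. By (F2) and Lemma~\ref{lem:ind}(a),
$\pm\RLG$ maps $\Irr(c)$ into $\Irr(B)$. So by Lemma~\ref{lem:ind}(b), $c$ is
flat modulo $Z$, and it suffices to show that $D_c/Z$ is abelian.

Let $N_i$ be a component of $\bL^F$, and put $Z_i=Z\cap N_i$. Let $b_i$ be a
block of $N_i$ covered by $c$, with defect group $D_i$. Its label is isolated,
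possibly trivial. Every $\vhi\in\Irr(b_i)$ that is trivial on $Z_i$ lies below
a character in $c$ that is trivial on $Z$, as we see from the normal subgroup
$N_iZ/Z$ of $\bL^F/Z$. By Lemma~\ref{lem:derived}(a), $\vhi$ has height zero
and its $\bL^F$-orbit has length prime to $\ell$. In particular $b_i$ is flat
modulo $Z_i$.

By Propositions~\ref{prop:unip} and~\ref{prop:isol}, either $D_i$ is abelian and
$\ell\nmid|Z(N_i)|$, or $b_i$ is small. In the second case
Lemma~\ref{lem:small} shows that $D_i/Z_i$ is abelian. Together with the
statement on orbits, it also shows that $\bL^F$ induces no outer diagonal
automorphism on $N_i$. Hence $\bL^F/[\bL,\bL]^FZ(\bL)^F$ is an $\ell'$-group.
By Lemma~\ref{lem:derived}(b) we may take $D_c=Z(\bL)^F_\ell\prod_iD_i$, which
is abelian modulo $Z$.
\end{proof}

\section{Heights in quasi-simple groups}   \label{sec:main}

\begin{proof}[Proof of the Main Theorem]
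If $D$ is abelian, all characters in $B$ have height zero by
\cite[Thm.~1.1]{KM13}. Conversely, let $B$ be a block of a quasi-simple group
$S$ with all characters of height zero.

We first remove the $\ell$-part $Z$ of the centre, by a known argument (see
\cite{Mu}). Every $\omega\in\Irr(Z)$ lies below some $\chi\in\Irr(B)$. As
$h(\chi)=0$, a lattice affording $\chi$ has vertex $D$ and a source of rank
prime to $\ell$. Taking determinants on the source shows that $\omega$ is
trivial on $Z\cap[D,D]$. Thus $Z\cap[D,D]=1$, and it suffices to show that $D/Z$
is abelian. So we may assume that $\ell\nmid|Z(S)|$. We now use the
classification of finite simple groups.

Let $S$ be a central quotient of a quasi-simple group $\bG^F$, with $\bG$ simple
and simply connected. Proposition~\ref{prop:def} applies if $\ell=p$, and
Theorem~\ref{thm:Lie} applies if $\ell\ne p$ and $F$ is a Frobenius map. In the
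Suzuki and Ree groups, Sylow subgroups for $\ell\ne p$ are abelian except for
$\ell=3$ in type $\tw2F_4$, and that case was settled in \cite{Ma90}.

If $S=\fA_n$, or if $\ell$ is odd and $S=2.\fA_n$, the result is due to Olsson
\cite{Ol93}.

Finitely many groups remain: the covers of the sporadic groups, the Tits group,
and the exceptional covers of alternating groups and of groups of Lie type.
Only blocks of defect at least~$3$ matter. For these we rely on the inspection
of the character tables \cite{Atl} reported in \cite[\S3]{KM17}. With
$\ell\nmid|Z(S)|$, it leaves three blocks without characters of positive height.
Two are the principal blocks of $J_1$ for $\ell=2$ and of $O'N$ for $\ell=3$,
where the Sylow subgroups are abelian. The third is a non-principal $2$-block of
$Co_3$, whose defect groups are elementary abelian by \cite[\S7]{La}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BE}
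{\sc H. Blau, H. Ellers}, Brauer's height zero conjecture for central
  quotients of special linear and special unitary groups. J. Algebra {\bf212}
  (1999), 591--612.

\bibitem{Bo05}
{\sc C. Bonnaf\'e}, Quasi-isolated elements in reductive groups. Comm. Algebra
  {\bf33} (2005), 2315--2337.

\bibitem{BDR}
{\sc C. Bonnaf\'e, J.-F. Dat, R. Rouquier}, Derived categories and
  Deligne--Lusztig varieties II. Ann. of Math. {\bf185} (2017), 609--670.

\bibitem{BR}
{\sc C. Bonnaf\'e, R. Rouquier}, Cat\'egories d\'eriv\'ees et vari\'et\'es de
  Deligne--Lusztig. Publ. Math. IH\'ES {\bf97} (2003), 1--59.

\bibitem{Br90}
{\sc M. Brou\'e}, Isom\'etries de caract\`eres et \'equivalences de Morita ou
  d\'eriv\'ees. Publ. Math. IH\'ES {\bf71} (1990), 45--63.

\bibitem{BMM}
{\sc M. Brou\'e, G. Malle, J. Michel}, Generic blocks of finite reductive
  groups. Ast\'erisque {\bf212} (1993), 7--92.

\bibitem{CE94}
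{\sc M. Cabanes, M. Enguehard}, On unipotent blocks and their ordinary
  characters. Invent. Math. {\bf117} (1994), 149--164.

\bibitem{CE04}
{\sc M. Cabanes, M. Enguehard}, \emph{Representation Theory of Finite Reductive
  Groups}. Cambridge University Press, Cambridge, 2004.

\bibitem{Ca}
{\sc R. W. Carter}, \emph{Finite Groups of Lie Type: Conjugacy Classes and
  Complex Characters}. Wiley, New York, 1985.

\bibitem{Atl}
{\sc J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker, R. A. Wilson},
  \emph{Atlas of Finite Groups}. Clarendon Press, Oxford, 1985.

\bibitem{DM90}
{\sc F. Digne, J. Michel}, On Lusztig's parametrization of characters of finite
  groups of Lie type. Ast\'erisque {\bf181--182} (1990), 113--156.

\bibitem{En00}
{\sc M. Enguehard}, Sur les $l$-blocs unipotents des groupes r\'eductifs
  finis quand $l$ est mauvais. J. Algebra {\bf230} (2000), 334--377.

\bibitem{En08}
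{\sc M. Enguehard}, Vers une d\'ecomposition de Jordan des blocs des groupes
  r\'eductifs finis. J. Algebra {\bf319} (2008), 1035--1115.

\bibitem{GM}
{\sc M. Geck, G. Malle}, \emph{The Character Theory of Finite Groups of Lie
  Type: A Guided Tour}. Cambridge University Press, Cambridge, 2020.

\bibitem{Hum}
{\sc J. E. Humphreys}, Defect groups for finite groups of Lie type.
  Math. Z. {\bf119} (1971), 149--152.

\bibitem{KM13}
{\sc R. Kessar, G. Malle}, Quasi-isolated blocks and Brauer's height zero
  conjecture. Ann. of Math. {\bf178} (2013), 321--384.

\bibitem{KM17}
{\sc R. Kessar, G. Malle}, Brauer's height zero conjecture for quasi-simple
  groups. J. Algebra {\bf475} (2017), 43--60.

\bibitem{La}
{\sc P. Landrock}, The non-principal $2$-blocks of sporadic simple groups.
  Comm. Algebra {\bf6} (1978), 1865--1891.

\bibitem{Lu88}
{\sc G. Lusztig}, On the representations of reductive groups with disconnected
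  centre. Ast\'erisque {\bf168} (1988), 157--166.

\bibitem{Ma90}
{\sc G. Malle}, Die unipotenten Charaktere von $\tw2F_4(q^2)$. Comm. Algebra
  {\bf18} (1990), 2361--2381.

\bibitem{Ma07}
{\sc G. Malle}, Height~0 characters of finite groups of Lie type.
  Represent. Theory {\bf11} (2007), 192--220.

\bibitem{MNST}
{\sc G. Malle, G. Navarro, A. A. Schaeffer Fry, P. H. Tiep}, Brauer's height
  zero conjecture. Ann. of Math. {\bf200} (2024), 557--608.

\bibitem{Mu}
{\sc M. Murai}, Block induction, normal subgroups and characters of height
  zero. Osaka J. Math. {\bf31} (1994), 9--25.

\bibitem{Na98}
{\sc G. Navarro}, \emph{Characters and Blocks of Finite Groups}. Cambridge
  University Press, Cambridge, 1998.

\bibitem{NST}
{\sc G. Navarro, R. Solomon, P. H. Tiep}, Abelian Sylow subgroups in a finite
  group, II. J. Algebra {\bf421} (2015), 3--11.

\bibitem{NS14}
{\sc G. Navarro, B. Sp\"ath}, On Brauer's height zero conjecture. J. Eur.
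  Math. Soc. {\bf16} (2014), 695--747.

\bibitem{Ol93}
{\sc J. B. Olsson}, \emph{Combinatorics and Representations of Finite Groups}.
  Universit\"at Essen, Essen, 1993.

\bibitem{Ri}
{\sc J. Rickard}, Finite group actions and \'etale cohomology. Publ. Math.
  IH\'ES {\bf80} (1994), 81--94.

\bibitem{Ru25}
{\sc L. Ruhstorfer}, The Alperin--McKay and Brauer's height zero conjecture for
  the prime~$2$. Ann. of Math. {\bf201} (2025), 379--457.

\end{thebibliography}

\end{document}
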